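\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tC}{\widetilde{C}}

\title[Degrees of smooth subcanonical curves]
{The degrees of smooth subcanonical curves in projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Halphen's problem for subcanonical curves: for which $d$ is there a smooth connected curve $C\subset\PP^3$ of degree $d$ with $\omega_C\simeq\OO_C(e)$? The product $ed$ must be even. We prove that, for large $e$, this condition is sufficient as soon as $d\ge e(\log e)^4$. We also prove that the bound is optimal up to the exponent of the logarithm: only $e^{o(1)}$ degrees below $e(\log e)^{1/4}$ occur. In particular, the largest missing degree is $e^{1+o(1)}$, but it is not $O(e)$.
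\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of space curves by their numerical invariants goes back to Halphen and Noether. Its basic question, which pairs $(d,g)$ are the degree and genus of a smooth connected curve in $\PP^3$, was answered by Gruson and Peskine in \cite{GP2}.

Much less is known about the same question for \emph{subcanonical} curves. A smooth connected curve $C\subset\PP^3$ is called $e$-subcanonical if $\omega_C\simeq\OO_C(e)$. By the Serre correspondence \cite{H}, this means that $C$ is the zero locus of a section of a rank 2 vector bundle with $c_1=e+4$ and $c_2=\deg C$. Since $2g-2=ed$, the problem is to describe the set
$$ \DD_e:=\{\deg C ~|~ C\subset\PP^3 \textrm{ is smooth, connected and $e$-subcanonical}\}. $$
Equivalently, one asks for the genera of the curves whose canonical bundle has a very ample $e$-th root. We work over $\mathbb{C}$ and assume $e\ge1$. A positive integer $d$ is \emph{admissible} if $ed$ is even. An admissible integer which is not in $\DD_e$ is a \emph{gap}.

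Subcanonical curves and their relation with unstable bundles were studied by Chiantini and Valabrega \cite{CV1,CV2}. The case $e=2$ belongs to the theory of theta characteristics, see \cite{F}. The related problem of finding the Chern classes of globally generated rank 2 bundles was treated by Ellia on the plane \cite{E}, and by Chiodera and Ellia for $c_1\le5$ \cite{CE}.

For arbitrary $e$, the classical restriction is the speciality theorem of \cite{GP1}. It gives $d\ge a(e+4-a)$, where $a$ is the least degree of a surface containing $C$, and complete intersections attain the equality. For even $e$, the instanton bundles with natural cohomology of \cite{HH} provide the degrees between roughly $e^2/4$ and $e^2/3$. A third standard source of examples is adjunction. If $(Y,H)$ is a smooth embedded surface of degree $a$ and sectional genus $\pi$, then a smooth connected member of $|eH-K_Y|$ projects onto an $e$-subcanonical curve of degree $(e+1)a+2-2\pi$. Since $\pi<a^2$, these values are sparse as long as $a$ is small compared with $\sqrt e$.

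One might therefore expect gaps up to the order $e^{3/2}$. Our first result shows that they stop much earlier.

\begin{mthm}\label{mthm1}
There is an absolute constant $c$ such that, for every $e\ge1$, every admissible integer
$$ d\ \ge\ c\,e\,\bigl(\log(e+1)\bigr)^{15/4} $$
is the degree of a smooth connected $e$-subcanonical curve in $\PP^3$.
\end{mthm}

The curves are constructed on rational surfaces, in linear systems $|eH-K_Y+M|$ whose general member is disjoint from $M$. The divisor $M$ is supported on at most two Hirzebruch--Jung chains, given by continued fractions with numerator $e+1$. These chains determine the class of $d$ modulo $e+1$, and they can be chosen of almost logarithmic size. This occupies Sections \ref{sec:basics} to \ref{sec:existence}.

In the opposite direction, we show in Section \ref{sec:low} that the degree of a subcanonical curve obeys an arithmetic constraint.

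\begin{mthm}\label{mthm2}
There is an absolute constant $c'$ with the following property. Let $\lambda\ge2$, and let $d\in\DD_e$ satisfy $d\le\lambda e$. Then
$$ A_0\,d=A_1e+A_2 $$
for some integers $A_0\neq0$, $A_1$ and $A_2$ of absolute value at most $\exp(c'\lambda^3\log\lambda)$.
\end{mthm}

Let $\gamma(e)$ denote the largest gap. The two theorems locate it up to a power of $\log e$.

\begin{mthm}\label{mthm3}
For all sufficiently large $e$, we have
$$ e(\log e)^{1/4}\ <\ \gamma(e)\ <\ e(\log e)^4. $$
In addition, $\DD_e$ has only $e^{o(1)}$ elements smaller than $e(\log e)^{1/4}$.
\end{mthm}

We are not aware of earlier estimates for the growth of $\gamma(e)$. We do not obtain a complete list of the elements of $\DD_e$ below the bound of Main Theorem \ref{mthm1}, and we do not determine the exact exponent of the logarithm.

As an application, we show in Cor. \ref{cor-ci} that the degree and the canonical bundle do not characterize smooth complete intersections of type $(a,b)$, $a\le b$, unless $b$ is exponentially large in a power of $a$. These two invariants are the ones inherited by smooth limits of complete intersections, which are the subject of \cite{EH}.

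Constants implied by the symbols $O(\cdot)$ and $\ll$ are absolute.


\section{Subcanonical curves on surfaces}\label{sec:basics}

The sectional genus $\pi$ of a divisor $H$ on a smooth projective surface $Y$ is defined by $2\pi-2=H^2+H\cdot K_Y$. All our curves come from the following criterion.

\begin{Lemma}\label{criterion}
Let $H$ and $M$ be divisors on $Y$, and let $\Theta\subsetneq Y$ be a closed subset containing the support of $M$. Set $D:=eH-K_Y+M$, and assume that
\begin{enumerate}
\item[(i)] $|H|$ is base point free, and its morphism is an injective immersion on $Y\setminus\Theta$;
\item[(ii)] $|D|$ is base point free, $D^2>0$, and $D\cdot\Gamma=0$ for every irreducible curve $\Gamma\subset\Theta$.
\end{enumerate}
Then $\DD_e$ contains the integer
\begin{equation}\label{degree}
H\cdot D=(e+1)H^2+2-2\pi+H\cdot M.
\end{equation}
\end{Lemma}

\begin{proof}
By (ii) and Bertini's theorem, a general $C\in|D|$ is smooth, connected and disjoint from $\Theta$. Hence $\omega_C\simeq\OO_C(eH+M)\simeq\OO_C(eH)$. By (i), $\OO_C(H)$ is very ample, and four general sections of it embed $C$ in $\PP^3$.
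\end{proof}

\begin{Ex}
Let $Y\subset\PP^3$ be a smooth quartic containing a line $\Gamma$, and let $e$ be even. Taking $M=(e/2)\Gamma$, we get $D=(e/2)(2H+\Gamma)$ and $D\cdot\Gamma=0$. The resulting curves have degree $9e/2$. Thus the term $M$ can move the degree far away from the multiples of $e$.
\end{Ex}


\section{Linear systems on rational ruled surfaces}\label{sec:ruled}

Consider $\PP^1\times\PP^1$ with its first projection. Let $F$ be the class of a fibre, and let $\Sigma$ be a fixed section with $\Sigma^2=0$. Let $f:Y\to\PP^1$ be obtained by a sequence of blow-ups, each centred at a smooth point of a fibre and away from $\Sigma$. The fibres of $f$ are then reduced trees of smooth rational curves. We call the component which meets $\Sigma$ the \emph{root} of its fibre.

\begin{Lemma}\label{positivity}
Let $D\sim k\Sigma+W$, where $k\ge1$ and $W$ is an effective divisor supported on fibres. Assume that $D\cdot G\ge0$ for every component $G$ of a fibre. Then $|D|$ is base point free. Moreover, the morphism defined by $|D+F|$ is an injective immersion away from the nodes of the fibres and from the components $G$ with $D\cdot G=0$.
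\end{Lemma}

\begin{proof}
Let $\Phi$ be a fibre, and let $L$ be a line bundle on $\Phi$ of degree $\ge-1$ on a component $G_1$ and of degree $\ge0$ on the others. If $G\ne G_1$ is a leaf of the tree and $\Phi'$ is the union of the other components, we have the exact sequence
$$ 0\to L|_G(-1)\to L\to L|_{\Phi'}\to0. $$
By induction, $H^1(L)=0$ and $H^0(L)\to H^0(L|_{G_1})$ is surjective. It follows that $\OO_\Phi(D)$ is globally generated and has no $H^1$. It also follows that $H^1(\OO_\Phi(D-p-q))=0$ whenever $p$ and $q$ are smooth points of $\Phi$, possibly equal, on components where $D$ has positive degree.

In particular, $f_*\OO_Y(D)$ is locally free of rank $k+1$ and commutes with base change. The sections of $\OO_Y(k\Sigma)$, multiplied by an equation of $W$, generate it at the general point of $\PP^1$. So it is a sum of line bundles of degree $\ge0$, and $H^0(\OO_Y(D))\to H^0(\OO_\Phi(D))$ is surjective for every $\Phi$. This shows that $|D|$ is base point free, and that it separates the pairs $p,q$ above.

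Points on different fibres, and tangent vectors transverse to a fibre, are separated by the divisors $D'+\Phi$, with $D'\in|D|$ general.
\end{proof}

Every component $G$ other than a root is the strict transform of an exceptional curve. Let $G^*$ be the total transform of that curve; it is the sum of $G$ and of all its descendants in the tree. We will use divisors of the form
$$ H=k\Sigma+tF-V,\qquad V=\sum_G m_G\,G^*, $$
where $G$ runs over the components which are not roots, and all $m_G\ge1$. Since $K_Y\sim-2\Sigma-2F+\sum G^*$, we have
\begin{equation}\label{invariants}
\pi=(k-1)(t-1)-\sum_G\binom{m_G}{2}
\quad\textrm{and}\quad
H^2=2\pi-2+2k+2t-\sum_G m_G.
\end{equation}
Let $w$ be the sum, over the singular fibres, of the largest coefficient of $V$ in each of them. Then $wF-V$ is linearly equivalent to an effective divisor supported on fibres.

\begin{Prop}\label{construction}
Let $M$ be an effective divisor supported on fibres, and set $D:=eH-K_Y+M$. Assume that $t\ge2w+1$, and that every component $G$ of a fibre satisfies one of the following conditions:
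\begin{enumerate}
\item[(a)] $G$ is a component of $M$, $H\cdot G\ge0$ and $D\cdot G=0$;
\item[(b)] $G$ is not a component of $M$, $H\cdot G>0$ and $G^2\ge-1$.
\end{enumerate}
Then $H\cdot D\in\DD_e$.
\end{Prop}

\begin{proof}
Let $\Theta$ be the union of the support of $M$ and the nodes of the fibres. Since $t-1\ge w$, Lemma \ref{positivity} applies to $H-F$. This gives condition (i) of Lemma \ref{criterion}.

In case (b) we have $D\cdot G\ge eH\cdot G+G^2+2>0$. So $D$ has non-negative degree on all components of the fibres. Furthermore,
$$ D\sim(ek+2)\Sigma+\bigl[(et+2)F-(e+1)V\bigr]+\Bigl(V-\sum G^*\Bigr)+M. $$
The last two terms are effective, and $et+2\ge(e+1)w+1$. Hence $D\sim(ek+2)\Sigma+F+W$, with $W$ effective and supported on fibres. By Lemma \ref{positivity}, $|D|$ is base point free, and therefore $D^2\ge D\cdot F>0$. This is condition (ii).
\end{proof}


\section{Existence of subcanonical curves}\label{sec:existence}

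Throughout this section we set $n:=e+1\ge2$.

\subsection{Continued fractions}

By a \emph{unit} we mean an integer $\mu$ prime to $n$ with $0<\mu<n$. The Hirzebruch--Jung algorithm produces integers
$$ \mu_0=n>\mu_1=\mu>\dots>\mu_{r+1}=1>\mu_{r+2}=0 $$
and $b_1,\dots,b_{r+1}\ge2$ such that
\begin{equation}\label{recursion}
\mu_{i-1}+\mu_{i+1}=b_i\mu_i \qquad (1\le i\le r+1).
\end{equation}
We set $\beta(\mu):=b_1+\dots+b_{r+1}$.

It is well known that most fractions with a given denominator have a small sum of partial quotients, see \cite{YK,L}. This fact was used by Urz\'ua \cite{U} in the geography of surfaces. We include a proof of the version that we need.

\begin{Lemma}\label{fractions}
There is an integer $T\ge4$, with $T\ll(\log n)^{5/4}$, which has the following property. Let $\rho$ be an integer, assumed even if $n$ is even. Then there are units $\mu$ and $\mu'$ such that
$$ \mu+\mu'\equiv\rho\pmod n,\qquad \beta(\mu)\le T,\qquad\beta(\mu')\le T. $$
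\end{Lemma}

\begin{proof}
By the Chinese remainder theorem, the number of pairs of units with sum $\rho$ modulo $n$ is
\begin{equation}\label{pairs}
n\prod_{p|n,\ p|\rho}\Bigl(1-\frac1p\Bigr)\prod_{p|n,\ p\nmid\rho}\Bigl(1-\frac2p\Bigr).
\end{equation}
The prime $2$ does not occur in the second product, so this number is positive. We may therefore assume that $n$ is large. We use the estimates $n/\varphi(n)\ll\log\log n$ and $\sum_{\delta|n}1/\delta\ll\log\log n$, see \cite[Theorems 323 and 328]{HW}. Since $1-2/p=(1-1/p)^2(1-1/(p-1)^2)$, the number in display \eqref{pairs} is $\gg n/(\log\log n)^2$.

Write $\mu/n=[0;a_1,\dots,a_m]$ as an ordinary continued fraction, with convergents $p_i/q_i$. Suppose that $a_{i+1}\ge Q$, and set $x:=q_i$ and $y:=q_i\mu-p_in$. Then
$$ x\ge1,\qquad y\ne0,\qquad x|y|\le n/Q,\qquad \mu x\equiv y\pmod n. $$
For a fixed $\mu$, different indices give different pairs $(x,y)$. Given $(x,y)$, the congruence can only be solved if $\delta:=\gcd(x,n)$ divides $y$, and it then has $\delta$ solutions. So the number $N(Q)$ of pairs $(\mu,i)$ with $a_i\ge Q$ satisfies
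$$ N(Q)\le\sum_{\delta|n}\delta\cdot\frac{2n(1+\log n)}{Q\delta^2}\ll\frac{n\log n\log\log n}{Q}. $$

Discard the $O(n\log\log n/\log n)$ units which have a partial quotient $\ge(\log n)^2$. The sum of $\sum_ia_i$ over the remaining units is at most
$$ \sum_{1\le Q\le(\log n)^2}N(Q)\ll n\log n\,(\log\log n)^2. $$
Hence $\sum_ia_i\le(\log n)^{5/4}$ for all units, with $O(n(\log\log n)^2(\log n)^{-1/4})$ exceptions. For large $n$, twice the number of exceptions is smaller than the number in display \eqref{pairs}. So some pair avoids them.

It remains to observe that $\beta(\mu)\le2\sum_ia_i$. Indeed, we can make $m$ even without changing $\sum_ia_i$. The sequence $(b_i)$ is then
$$ a_1+1,\ \underbrace{2,\dots,2}_{a_2-1},\ a_3+2,\ \underbrace{2,\dots,2}_{a_4-1},\ \dots,\ a_{m-1}+2,\ \underbrace{2,\dots,2}_{a_m-1}, $$
see \cite[Section 2]{P}.
\end{proof}

We fix such a $T$, and take $k:=T$ in the construction of Section \ref{sec:ruled}.

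\subsection{The fibre associated to a unit}

Let $\mu>1$ be a unit with $\beta(\mu)\le T$, so that $r\ge1$. Starting from a smooth fibre, we blow up a point, then a general point of the exceptional curve, and so on, $r$ times. We get a chain $\Gamma_1,\dots,\Gamma_r$, with $\Gamma_1$ attached to the root.

Next, we blow up $b_i-2$ general points of $\Gamma_i$ for each $i<r$, and $b_r-1$ general points of $\Gamma_r$. We call the new exceptional curves \emph{tails}; there are $\tau=1+\sum_{i\le r}(b_i-2)$ of them. Now $\Gamma_i^2=-b_i$, while the root and the tails are $(-1)$-curves.

The multiplicities $m_G$ are chosen as follows. Each tail has multiplicity $1$. For $i\ge2$, $m_{\Gamma_i}$ is the number of tails attached to $\Gamma_i,\dots,\Gamma_r$. Finally, $m_{\Gamma_1}=\tau+1$. All these are positive, and $\tau+1\le T-2$. Thus $H$ has degree $1$ on $\Gamma_1$ and on the tails, degree $0$ on $\Gamma_2,\dots,\Gamma_r$, and degree $T-\tau-1>0$ on the root. We set
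$$ M_\mu:=\sum_{i=1}^r(\mu_i-1)\Gamma_i. $$

\begin{Lemma}\label{chain}
We have $H\cdot M_\mu=\mu-1$, and $(eH-K_Y+M_\mu)\cdot\Gamma_i=0$ for $1\le i\le r$.
\end{Lemma}

\begin{proof}
The first claim is clear. Since $eH\cdot\Gamma_1=\mu_0-1$ and $\mu_{r+1}-1=0$, the formula
$$ (eH+M_\mu)\cdot\Gamma_i=(\mu_{i-1}-1)+(\mu_{i+1}-1)-b_i(\mu_i-1) $$
holds for all $1\le i\le r$. By \eqref{recursion}, its right hand side is $b_i-2=K_Y\cdot\Gamma_i$.
\end{proof}

This fibre has $r+\tau\le T$ components besides the root. They all have $m_G\le T$, and they lie at distance at most $r+1\le T/2$ from the root. Therefore, the contributions of the fibre to
\begin{equation}\label{contributions}
\sum m_G,\quad\sum\binom{m_G}2,\quad w
\qquad\textrm{are at most}\qquad
T^2,\quad\frac{T^2(T-1)}2,\quad\frac{T^2}2,
\end{equation}
respectively. To the unit $\mu=1$ we associate a smooth fibre, and we set $M_1:=0$.

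\subsection{Adjusting the degree and the sectional genus}

The fibres just described change $H^2$ and $\pi$ in a way that depends on $\mu$. We compensate for this with additional singular fibres.

\begin{Prop}\label{adjust}
Let $\mu$ and $\mu'$ be units with $\beta(\mu),\beta(\mu')\le T$. Let $a$ and $\pi$ be integers, and set $\theta:=\pi/(T-1)$. If
$$ a\ge32T^3\qquad\textrm{and}\qquad 2T^2\le2T\theta-a\le3T^2, $$
then $na-2\pi+\mu+\mu'\in\DD_e$.
\end{Prop}

\begin{proof}
Let $Y$ have the two fibres associated to $\mu$ and $\mu'$, and set $M:=M_\mu+M_{\mu'}$. Denote by $s$ and $p$ the total contributions of these two fibres to $\sum m_G$ and to $\sum\binom{m_G}2$. By \eqref{contributions}, we have $0\le s\le2T^2$ and $0\le p\le T^2(T-1)$.

Define integers $t$ and $v$ by
$$ (T-1)(t-1)=\pi+p+v,\qquad 0\le v\le T-2, $$
so that $0\le t-1-\theta\le T^2+1$. Define also the integer
\begin{align*}
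u&:=2\pi-2+2T+2t-s-2v-a\\
&\phantom{:}=(2T\theta-a)+2(t-1-\theta)+2(T-v)-s.
\end{align*}
The second expression shows that $0\le u\le5T^2+2T+2\le6T^2$.

We blow up one point in each of $u+v$ further fibres. We take $m_G=1$ for $u$ of the exceptional curves, and $m_G=2$ for the other $v$. By \eqref{invariants}, the divisor $H=T\Sigma+tF-V$ has sectional genus $\pi$ and satisfies $H^2=a$.

We have $w\le T^2+u+2v\le8T^2$. On the other hand, $2T\theta\ge a$ gives $t\ge\theta+1\ge16T^2+1$. Hence $t\ge2w+1$. By Lemma \ref{chain}, the curves $\Gamma_i$ satisfy condition (a) of Proposition \ref{construction}. All the other components of the fibres satisfy condition (b). Thus $\DD_e$ contains $H\cdot D$, which by \eqref{degree} equals
$$ na+2-2\pi+(\mu-1)+(\mu'-1). \qedhere $$
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm1}]
Since $T\ll(\log n)^{5/4}$, it is enough to show that every admissible $d\ge33\,T^3n$ belongs to $\DD_e$.

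For an integer $\pi\ge0$, set $\theta=\pi/(T-1)$ and
$$ y(\pi):=2T\theta-\frac{d+2\pi}{n}. $$
We have $y(0)<0$. When $\pi$ increases by $1$, $y(\pi)$ increases by $2T/(T-1)-2/n$, which lies between $1$ and $3$. So we can choose $\pi>0$ with $2T^2\le y(\pi)<2T^2+3$.

If $n$ is even, then $e$ is odd, and so $d$ is even. Hence Lemma \ref{fractions} applies to $\rho=d+2\pi$, and provides units $\mu$ and $\mu'$ such that
$$ a:=\frac{d+2\pi-\mu-\mu'}{n} $$
is an integer. We have $a\ge d/n-2\ge32T^3$. Moreover, $2T\theta-a=y(\pi)+(\mu+\mu')/n$ lies between $2T^2$ and $2T^2+5\le3T^2$. By Proposition \ref{adjust}, $d=na-2\pi+\mu+\mu'$ is in $\DD_e$.
\end{proof}

\begin{Cor}\label{cor-ci}
There is an absolute constant $c''$ with the following property. If $3\le a\le b$ and $a\ge c''(\log b)^{15/4}$, then there is a smooth connected curve $C\subset\PP^3$ of degree $ab$, with $\omega_C\simeq\OO_C(a+b-4)$, which is not a complete intersection.
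\end{Cor}

\begin{proof}
For $e=a+b-4<2b$, the integer $d=ab$ is admissible. It satisfies the bound of Main Theorem \ref{mthm1} if $c''$ is large enough. In the construction above we have $(H-D)\cdot F<0$, so $H^0(\OO_Y(H))$ injects into $H^0(\OO_C(1))$. Thus $h^0(\OO_C(1))\ge T+1\ge5$, whereas complete intersections are linearly normal.
\end{proof}


\section{Subcanonical curves of low degree}\label{sec:low}

We now turn to Main Theorem \ref{mthm2}. As in Reider's method \cite{R}, the argument combines the instability of a rank 2 bundle with the Hodge index theorem.

Let $C$ be a smooth connected $e$-subcanonical curve of degree $d\le\lambda e$, with $\lambda\ge2$. If $e\le\exp(O(\lambda^3\log\lambda))$, the conclusion holds with $(A_0,A_1,A_2)=(1,0,d)$. In particular, we may assume that $e\ge4\lambda$.

\subsection{The surface of least degree}

By \cite[Theorem 1.1]{H}, there is an exact sequence
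\begin{equation}\label{serre}
0\to\OO_{\PP^3}\stackrel{s}{\longrightarrow}E\longrightarrow\II_C(e+4)\to0,
\end{equation}
where $E$ is locally free of rank 2, with $c_1(E)=e+4$ and $c_2(E)=d$. A stable rank 2 bundle on $\PP^3$ satisfies $c_1^2<4c_2$ by \cite[Lemma 3.2]{H}, so $E$ is not stable.

Let $b$ be the largest integer for which there is a nonzero section $\sigma\in H^0(E(-b))$, and set $a:=e+4-b$. Then $b\ge(e+4)/2$. The section $\sigma$ does not vanish on a surface, so $d-ab=c_2(E(-b))\ge0$. By \eqref{serre}, $a$ is the least degree of a surface containing $C$, and one such surface is $S:=\{s\wedge\sigma=0\}$. We have
\begin{equation}\label{ab}
1\le a\le b,\qquad a\le2\lambda,\qquad e\le2b,\qquad d\le2\lambda b.
\end{equation}
By the minimality of $a$, the surface $S$ is integral, and $C$ is not contained in its singular locus.

Let $\nu:X\to S$ be the minimal resolution of the normalization of $S$. Let $K$ be the canonical class of $X$, and let $H$ be the pull-back of a plane, so that $H^2=a$. The strict transform $\tC$ of $C$ is isomorphic to $C$.

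By the Hodge index theorem,
$$ \|x\|^2:=\frac{2(x\cdot H)^2}{a}-x^2 $$
defines a Euclidean norm on the space $N^1(X)_{\mathbb R}$ of numerical classes, and $|x\cdot y|\le\|x\|\,\|y\|$.

\begin{Lemma}\label{bounds}
The following statements hold.
\begin{enumerate}
\item[(i)] $0\le(K+3H)\cdot H\le a^2$ and $\|K\|^2\ll\lambda^3$.
\item[(ii)] $\dim N^1(X)_{\mathbb R}\ll\lambda^3$.
\item[(iii)] Every irreducible curve $\Gamma\subset X$ satisfies $\|\Gamma\|\le\|K\|+2H\cdot\Gamma+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the cone theorem \cite[Theorem 1.24]{KM}, the closed cone of curves of $X$ is generated by its $K$-non-negative part and by irreducible curves $\Gamma$ with $0<-K\cdot\Gamma\le3$. These curves are not contracted by $\nu$, because the resolution is minimal. So they have $H\cdot\Gamma\ge1$, and $K+3H$ is nef.

The pull-back of a general plane is the normalization of a plane curve of degree $a$. Hence $-3a\le K\cdot H\le a(a-4)$. From $(K+3H)^2\ge0$ we then get $K^2\ge-6a^2$. This proves (i).

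We have $p_g(X)\le h^0(\omega_S)\le a^3$. Noether's formula gives $b_2(X)=10+12p_g(X)-8q(X)-K^2$, and (ii) follows.

By adjunction, $-\Gamma^2\le K\cdot\Gamma+2$. Thus $\|\Gamma\|^2\le\|K\|\,\|\Gamma\|+2(H\cdot\Gamma)^2+2$, which implies (iii).
\end{proof}

Set $\kappa:=\|K\|(\|K\|+4)+3\ll\lambda^3$. By item (iii), every irreducible curve with $H\cdot\Gamma\ge1$ satisfies
\begin{equation}\label{kappa}
-\Gamma^2\le(K+3H)\cdot\Gamma\le\kappa\,H\cdot\Gamma.
\end{equation}

The bundle $\Omega^2_{\PP^3}(3)$ is globally generated, so its sections pull back to a nonempty linear subsystem of $|K+3H|$. Let $R$ be the fixed part of this subsystem. The class $P:=K+3H-R$ is nef, so $P^2\ge0$ and $0\le P\cdot H\le a^2$. We deduce that
\begin{equation}\label{R}
R\cdot\Gamma\le(K+3H)\cdot\Gamma\ \textrm{ for every curve }\Gamma,\qquad
R\cdot H\le a^2,\qquad \|R\|^2\ll\lambda^3.
\end{equation}

\begin{Lemma}\label{N}
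There is an effective divisor $N$, not containing $\tC$, such that
$$ \tC+R\sim bH+N,\qquad \tC\cdot N\le ad,\qquad H\cdot N\le d. $$
\end{Lemma}

\begin{proof}
Let $Z_s$ and $Z_\sigma$ be the divisorial parts of the zero schemes of $\nu^*s$ and $\nu^*\sigma$. These sections are nonzero, and they are proportional since $s\wedge\sigma$ vanishes on $S$. So they define the same saturated rank 1 subsheaf of $\nu^*E$, and $Z_s\sim bH+Z_\sigma$.

The surface $S$ is smooth at the general point of $C$. Hence $Z_s=\tC+Z$, where $Z$ is contracted by $\nu$. We claim that $Z\le R$. Let $G$ be a component of $Z$, with multiplicity $m\ge1$. Choose local coordinates $x,y,z$ on $\PP^3$ centred at $\nu(G)$, with $\II_C=(x,y)$. Along $G$, the functions $x$ and $y$ vanish to order at least $m$, and $z$ vanishes as well. So the pull-backs of $dx\wedge dy$, $dx\wedge dz$ and $dy\wedge dz$ all vanish to order at least $m$. This proves the claim.

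We take $N:=Z_\sigma+R-Z$. The curve $\tC$ is not in $R$, because $\nu$ is an immersion at its general point. It is not in $Z_\sigma$ either, since otherwise $s\wedge\sigma$ would vanish to order two along $C$.

Finally, using \eqref{R} and adjunction, we get
$$ \tC\cdot N=\tC^2+R\cdot\tC-bd\le\tC^2+K\cdot\tC+3d-bd=(e+3-b)d=(a-1)d, $$
while $H\cdot N=d+R\cdot H-ab\le d+a^2-ab\le d$.
\end{proof}

\subsection{The linear relation}

The coefficients of $N$ may be as large as $e$. The next result shows that $\tC$ is almost disjoint from the components which carry large coefficients.

\begin{Prop}\label{decomposition}
We can write $N=N_0+N_1$, with $N_0$ and $N_1$ effective, in such a way that $\|N_0\|\le\lambda^{O(1)}$ and every component $\Gamma$ of $N_1$ satisfies
$$ \|\Gamma\|\le\lambda^{O(1)}\qquad\textrm{and}\qquad0\le\tC\cdot\Gamma\le\lambda^{O(1)}. $$
\end{Prop}

\begin{proof}
Let $\Gamma$ be a component of $N$, with multiplicity $m$ and degree $\delta:=H\cdot\Gamma$. Note that $\tC\cdot\Gamma\ge0$. Let $N_0$ be the sum of the terms $m\Gamma$ with $\delta\ge1$ and $m\le b/(4\kappa)$. For these components, \eqref{kappa} and \eqref{R} give
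$$ \tC\cdot\Gamma=b\delta-R\cdot\Gamma+N\cdot\Gamma\ge b\delta-\kappa\delta+m\Gamma^2\ge(b-2m\kappa)\delta\ge b\delta/2. $$
Summing with multiplicities, we get $(b/2)\,H\cdot N_0\le\tC\cdot N\le ad$. By \eqref{ab}, $H\cdot N_0\le8\lambda^2$. Lemma \ref{bounds} then yields $\|N_0\|\le(\|K\|+4)\,H\cdot N_0\le\lambda^{O(1)}$.

Now let $\Gamma$ be a component of $N_1:=N-N_0$. If $\delta\ge1$, then $m>b/(4\kappa)$, and Lemma \ref{N} gives
$$ \delta\le d/m\le8\kappa\lambda\qquad\textrm{and}\qquad\tC\cdot\Gamma\le ad/m\le16\kappa\lambda^2. $$

If $\delta=0$, then $\Gamma$ is contracted to a point $p$, and we claim that $\tC\cdot\Gamma\le1$. This is clear if $p\notin C$. Otherwise, take a plane which is transverse to $C$ at $p$. Its pull-back contains $\Gamma$, and meets $\tC$ with multiplicity one at the unique point of $\tC$ over $p$. The claim follows.

In both cases, the bound for $\|\Gamma\|$ comes from Lemma \ref{bounds}.
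\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm2}]
Choose components $\Gamma_1,\dots,\Gamma_r$ of $N_1$ whose classes form a basis of the span of all its components in $N^1(X)_{\mathbb R}$. By Lemma \ref{bounds}, $r\ll\lambda^3$. Setting $B:=N_0-R$, we have a numerical equivalence
$$ \tC\equiv bH+B+\sum_{i=1}^rm_i\Gamma_i,\qquad\mathbf m=(m_i)\in\mathbb Q^r. $$
Consider the symmetric matrix $\mathbf G=(\Gamma_i\cdot\Gamma_j)$, and the vectors $\mathbf h=(H\cdot\Gamma_i)$ and $\mathbf u=((\tC-B)\cdot\Gamma_i)$. By Proposition \ref{decomposition} and \eqref{R}, their entries are integers of absolute value at most $\lambda^{O(1)}$, and the same holds for $H\cdot B$. Intersecting with the curves $\Gamma_i$ and with $H$, we obtain
\begin{equation}\label{system}
\mathbf G\mathbf m=\mathbf u-b\,\mathbf h,\qquad d=ab+H\cdot B+\mathbf h^t\mathbf m.
\end{equation}

Let us call an integer \emph{small} if its absolute value is at most $\exp(O(\lambda^3\log\lambda))$. All the minors of the matrix $(\mathbf G\,|\,\mathbf h)$ are bounded by $r!\,\lambda^{O(r)}$, so they are small. There are two cases.

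Suppose first that $\mathbf h$ is in the image of $\mathbf G$; this includes the case $r=0$. By Cramer's rule, $\mathbf G\mathbf z=A_0\mathbf h$ for a small integer $A_0\ne0$ and a vector $\mathbf z$ of small integers. Then \eqref{system} gives
$$ A_0\,d=A_0(ab+H\cdot B)+\mathbf z^t(\mathbf u-b\,\mathbf h). $$
Substituting $b=e+4-a$, we get a relation of the required form.

Suppose now that $\mathbf h$ is not in the image of $\mathbf G$. Since $\mathbf G$ is symmetric, $\mathbf h$ is not orthogonal to its kernel. By Cramer's rule again, the kernel is spanned by vectors of small integers. So one of these vectors, say $\mathbf z$, has $\mathbf z^t\mathbf h\ne0$. Now \eqref{system} gives $b\,\mathbf z^t\mathbf h=\mathbf z^t\mathbf u$. Hence $b$ is small, and so is $d\le2\lambda b$. We take $(A_0,A_1,A_2)=(1,0,d)$.
\end{proof}

\subsection{The largest gap}

\begin{proof}[Proof of Main Theorem \ref{mthm3}]
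The upper bound follows from Main Theorem \ref{mthm1}, since $15/4<4$.

For the remaining claims, take $\lambda=2(\log e)^{1/4}$. For a fixed $e$, the triple $(A_0,A_1,A_2)$ determines $d$. So Main Theorem \ref{mthm2} shows that the number of elements of $\DD_e$ up to $\lambda e$ is at most
$$ \exp\bigl(O((\log e)^{3/4}\log\log e)\bigr)=e^{o(1)}. $$
The interval $(\lambda e/2,\lambda e]$ contains at least $\lambda e/4-1$ even integers, all of which are admissible. For large $e$, one of them is therefore a gap.
\end{proof}

\begin{thebibliography}{GP82}

\bibitem[CE]{CE} L. Chiodera and Ph. Ellia,
\emph{Rank two globally generated vector bundles with $c_1\le5$},
Rend. Istit. Mat. Univ. Trieste \textbf{44} (2012), 413--422.

\bibitem[CV84]{CV1} L. Chiantini and P. Valabrega,
\emph{Subcanonical curves and complete intersections in projective 3-space},
Ann. Mat. Pura Appl. (4) \textbf{138} (1984), 309--330.

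\bibitem[CV87]{CV2} L. Chiantini and P. Valabrega,
\emph{On some properties of subcanonical curves and unstable bundles},
Comm. Algebra \textbf{15} (1987), 1877--1887.

\bibitem[E]{E} Ph. Ellia,
\emph{Chern classes of rank two globally generated vector bundles on $\PP^2$},
Rend. Lincei Mat. Appl. \textbf{24} (2013), 147--163.

\bibitem[EH]{EH} Ph. Ellia and R. Hartshorne,
\emph{Smooth specializations of space curves: questions and examples},
Commutative algebra and algebraic geometry (Ferrara), Lecture Notes in Pure and Appl. Math. 206, Dekker, 1999, 53--79.

\bibitem[F]{F} G. Farkas,
\emph{Gaussian maps, Gieseker--Petri loci and large theta-characteristics},
J. Reine Angew. Math. \textbf{581} (2005), 151--173.

\bibitem[GP78]{GP1} L. Gruson and C. Peskine,
\emph{Genre des courbes de l'espace projectif},
Algebraic geometry (Troms{\o}, 1977), Lecture Notes in Math. 687, Springer, 1978, 31--59.

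\bibitem[GP82]{GP2} L. Gruson and C. Peskine,
\emph{Genre des courbes de l'espace projectif II},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 401--418.

\bibitem[H]{H} R. Hartshorne,
\emph{Stable vector bundles of rank 2 on $\PP^3$},
Math. Ann. \textbf{238} (1978), 229--280.

\bibitem[HH]{HH} R. Hartshorne and A. Hirschowitz,
\emph{Cohomology of a general instanton bundle},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 365--390.

\bibitem[HW]{HW} G. H. Hardy and E. M. Wright,
\emph{An introduction to the theory of numbers}, 5th ed., Oxford University Press, 1979.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[L]{L} G. Larcher,
\emph{On the distribution of sequences connected with good lattice points},
Monatsh. Math. \textbf{101} (1986), 135--150.

\bibitem[P]{P} P. Popescu-Pampu,
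\emph{The geometry of continued fractions and the topology of surface singularities},
Singularities in geometry and topology 2004, Adv. Stud. Pure Math. 46, 2007, 119--195.

\bibitem[R]{R} I. Reider,
\emph{Vector bundles of rank 2 and linear systems on algebraic surfaces},
Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[U]{U} G. Urz\'ua,
\emph{Arrangements of curves and algebraic surfaces},
J. Algebraic Geom. \textbf{19} (2010), 335--365.

\bibitem[YK]{YK} A. C. Yao and D. E. Knuth,
\emph{Analysis of the subtractive algorithm for greatest common divisors},
Proc. Nat. Acad. Sci. U.S.A. \textbf{72} (1975), 4720--4722.

\end{thebibliography}

\end{document}
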